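\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Grav}{\mathbf{Grav}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\Op}{\mathrm{Op}}


\begin{document}

\title[Complex orientations and Koszul duality]{Complex orientations and Koszul duality between the Gravity and Hypercommutative operads}
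\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Mb$ be the Deligne--Mumford operad of stable curves of genus zero, and let $\Grav=(\Sigma^\infty_+\D_2)^{hS^1}$ be Westerland's spectral model of the Gravity operad. Rossi and Salvatore showed that the Gravity and Hypercommutative operads are Koszul dual at the level of integral chains. It has been conjectured that this lifts to an equivalence $\K(\Sigma^\infty_+\Mb)\simeq\Lambda^{-2}\Grav$ of operads of spectra. We prove that such an equivalence exists with coefficients in a commutative ring spectrum $R$ if and only if $R$ is complex orientable. Thus the conjecture holds over $MU$ and fails over the sphere, even after localizing at any prime. We also determine the Koszul dual over the sphere: it is $(\Lambda^{-\C}\Sigma^\infty_+\D_2)^{hS^1}$, where the circle rotates the desuspension coordinates as well as the disks. Analogous results hold for the Chen--Gibney--Krashen operads and for the real and quaternionic versions of $\Mb$.
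\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gluing at marked points makes the moduli spaces $\Mb_{0,n+1}$ of stable curves of genus zero into an operad $\Mb$, whose homology is the Hypercommutative operad. The shifted homology of the open moduli spaces $\M_{0,n+1}$ is an operad too, with compositions defined by transfers. This is Getzler's Gravity operad \cite{Getzler94}. Westerland \cite{Westerland} realized it by the operad of spectra
\[
\Grav=(\Sigma^\infty_+\D_2)^{hS^1},
\]
where the circle acts by rotation on the little disks operad $\D_2$. The two operads are known to be Koszul dual in the following settings:
\begin{itemize}
\item in homology, by Getzler \cite{Getzler};
\item in complex vector spaces with a differential, by means of logarithmic forms and currents, by Getzler and Kapranov \cite{GetzlerKapranov};
\item in integral chain complexes, by Rossi and Salvatore \cite{RS}, who use a cell decomposition of $\Mb_{0,n+1}$ based on cacti.
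\end{itemize}
A lift to spectra was proposed by Ching \cite[\S5]{Ching12} and Ward \cite[\S4]{Ward}. Let $\K$ be the Koszul dual of an operad of spectra and $\Lambda$ the operadic suspension. In the form recorded as an open problem in \cite[\S1.1]{RS}, the conjecture asks for an equivalence of operads
\begin{equation}\label{eq:conj}
\K(\Sigma^\infty_+\Mb)\simeq\Lambda^{-2}\Grav .
\end{equation}

In this paper we settle this problem, for all coefficients. Let $R$ be a commutative (that is, $E_\infty$) ring spectrum and write $R[\cP]=R\wedge\cP_+$. Our main result (Theorem \ref{thm:main} and Corollary \ref{cor:DM}) is that
\begin{equation}\label{eq:iff}
\K R[\Mb]\simeq\Lambda^{-2}(R\wedge\Grav)
\quad\Longleftrightarrow\quad R\text{ is complex orientable.}
\end{equation}
For $R=H\Z$ this is the duality of \cite{RS}, with Westerland's model in place of the cactus model; their finite cell structures are neither used nor reproved here. By \eqref{eq:iff} the duality lifts to $MU$, $KU$ and Morava $E$-theory. It does not lift to $KO$, to the sphere $\Sph$, or to any $\Sph_{(p)}$. In particular \eqref{eq:conj} is false. The statement which does hold over the sphere is (Theorem \ref{thm:twisted})
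\begin{equation}\label{eq:twisted}
\K(\Sigma^\infty_+\Mb)\simeq(\Lambda^{-\C}\Sigma^\infty_+\D_2)^{hS^1}.
\end{equation}
Here $\Lambda^{-\C}$ is the double desuspension, with the circle rotating the two desuspension coordinates. Because of this action it cannot be moved outside the fixed points.

We work throughout with a compact group $G$ acting freely on the unit sphere of a Euclidean space $V$. The case above is $(V,G)=(\C,S^1)$. The pairs $(\C^d,S^1)$ give the Chen--Gibney--Krashen operads \cite{CGK}, and $(\R,\{\pm1\})$ gives the real moduli spaces. The analogue of \eqref{eq:twisted} holds for every pair. The analogue of \eqref{eq:iff}, with $R$-orientability of $V$ on the right, holds whenever $G$ is transitive on the sphere or $R$ is connective.

\medskip
The plan of the proof of \eqref{eq:twisted} is due to Ward \cite{Ward}, and is recalled in the introduction of \cite{CS}. It is to combine the equivariant self-duality of the little disks, since proved by Ching and Salvatore \cite{CS}, with a description of $\Mb$ as a homotopy quotient. Such descriptions were given by Drummond-Cole \cite{DC} for $\Mb$, by Khoroshkin and Willwacher \cite{KW} for its real locus, and at the chain level by Dotsenko, Hoefel, Shadrin and Solomadin \cite{DHSS} for the Chen--Gibney--Krashen operads. Ward's route passes through the framed little disks and requires a bar-cobar theory for operads with unary operations. We avoid this by computing the effect on bar constructions of the quotient map from the Fulton--MacPherson operad.

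The principal new point is \eqref{eq:iff}. An orientation trivializes the action on $\Lambda^{-\C}$, which gives one implication. For the other, we map the spectral Lie operad into $\K R[\Mb]$ and dualize once more. An untwisted duality then produces a circle-equivariant nonunital $\D_2$-coalgebra structure on the invertible module $X=R\wedge S^{\C}\wedge S^{-2}$, whose coproduct is an equivalence. Lurie's theorem on quasi-units provides such a coalgebra with a canonical counit $X\simeq R$. The counit is equivariant because it is canonical, and an equivariant equivalence $X\simeq R$ is a complex orientation.

\subsection{Two open problems:}
\begin{enumerate}
\item If $G$ is not transitive on the sphere and $R$ is not connective, we prove that an orientation gives an untwisted duality, but we do not prove the converse.
\item The operad $\Mb$ is cyclic, and it is the genus zero part of a modular operad. Our equivalences are only equivalences of operads. It would be interesting to refine them to these richer structures.
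\end{enumerate}

\subsection{Summary of the paper:}
Section \ref{sec:moduli} introduces the operads, and Section \ref{sec:bar} collects the facts we need about bar constructions and suspensions. In Section \ref{sec:twisted} we prove \eqref{eq:twisted} and give a direct disproof of \eqref{eq:conj}. Section \ref{sec:orient} shows how a little disks structure on an invertible module yields an orientation. The main theorem and its consequences are in Section \ref{sec:main}.

\section{Operads and moduli spaces}\label{sec:moduli}

In this section we fix our conventions and define the generalizations of $\Mb$ and $\Grav$ that we study.

\subsection{Conventions}
All operads are reduced. Thus an operad has terms $\cP(I)$ indexed by finite sets with at least two elements, and compositions
\[
\circ_J:\cP(I/J)\times\cP(J)\to\cP(I),\qquad J\subsetneq I,\ |J|\ge2,
\]
with the usual associativity and naturality properties. We write $Com$ for the operad whose terms are points.

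Spectra are the $\Sph$-modules of \cite{EKMM}, and $R$ is a commutative $\Sph$-algebra. We denote by $\Op_R$ the $\infty$-category obtained from operads of $R$-modules by inverting the aritywise weak equivalences. Its limits are computed aritywise. Smash products, function modules and duals $M^\vee=F_R(M,R)$ are derived. An operad of spectra is \textbf{finite} if its terms are finite spectra.

Group actions are understood in the Borel sense. An operad with $G$-action is an object $Q$ of $\Op_R^{BG}=\mathrm{Fun}(BG,\Op_R)$, and $Q^{hG}$ is its limit. The point-set constructions below are continuous functors, so they apply to objects with actions.

\begin{defn}
A \textbf{nested tree} on $I$ is a set $\cS$ of subsets of $I$, each with at least two elements, such that $I\in\cS$ and any two members are disjoint or nested. The members are its \textbf{vertices}. For $S\in\cS$, let $\hat S$ be the quotient of $S$ in which each maximal vertex properly contained in $S$ is collapsed to a point. We put $\cP(\cS)=\prod_{S\in\cS}\cP(\hat S)$, with smash products in the pointed and stable cases. Composition gives a map $\cP(\cS)\to\cP(I)$.
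\end{defn}

\subsection{The Fulton--MacPherson and Deligne--Mumford operads}\label{subsec:VG}
For the rest of the paper, $V$ is a Euclidean space of dimension $m\ge1$, and $G\subseteq O(V)$ is a nontrivial closed subgroup acting freely on the unit sphere $S(V)$. Note that $S(V)/G$ is connected. We use the description of compactified configuration spaces by screens, which comes from \cite{FM}.

\begin{defn}
Let $H$ be $G$ or the trivial group. An \textbf{$H$-screen} on a finite set $A$ is a nonconstant map $A\to V$, modulo translations, positive dilations and the action of $H$. The screens form the compact space $S(V^A/V)/H$. Let $C_H(A)$ be the subspace of injective screens.

Let $X_H(I)$ be the space of families $(x_A)$ of $H$-screens, one for each $A\subseteq I$ with $|A|\ge2$, such that for $A'\subset A$ the restriction $x_A|_{A'}$ is either constant or equal to $x_{A'}$. If $p:I\to I/J$ is the projection, we define composition by
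\[
(x\circ_Jy)_A=\begin{cases}y_A&\text{if }A\subseteq J,\\ x_{p(A)}\circ p|_A&\text{otherwise.}\end{cases}
\]
We write $FM_V=X_{\{1\}}$ and $\Mb_V=X_G$, and $q:FM_V\to\Mb_V$ for the map of operads which takes $G$-orbits of screens.
\end{defn}

Taking all restrictions embeds $C_H(I)$ in $X_H(I)$. We denote by $D_J\subseteq X_H(I)$ the image of $\circ_J$, and by $\partial X_H(I)$ the union of the $D_J$.

\begin{lem}\label{lem:free}
\begin{enumerate}
\item The spaces $X_H(I)$ are compact and semialgebraic, and the compositions are semialgebraic.
\item As an operad of sets, $X_H$ is freely generated by $C_H$. In particular $X_H(I)\setminus\partial X_H(I)=C_H(I)$. An intersection of sets $D_J$ is nonempty only if the $J$'s, together with $I$, form a nested tree $\cS$; in that case composition maps $X_H(\cS)$ homeomorphically onto it.
\item The group $G$ acts freely on $FM_V(I)$, and $q$ is $G$-invariant.
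\end{enumerate}
\end{lem}

\begin{proof}
A compact linear group is real algebraic, and its invariant polynomials embed each space of screens as a semialgebraic set. The compatibility conditions are closed and semialgebraic. This proves (1).

Given $x\in X_H(I)$, construct a nested tree as follows. Start with the vertex $I$, and whenever $S$ is a vertex, add the level sets of $x_S$ which have at least two elements. Each $x_S$ descends to an element of $C_H(\hat S)$. If $S$ is the smallest vertex containing $A$, then $x_S|_A$ is nonconstant, so it equals $x_A$. Hence $x$ is the composite of the labelled tree just constructed. Conversely, applied to the composite of a tree labelled by injective screens, the construction returns that labelled tree. This proves freeness, and shows that $D_J$ consists of the points whose tree has $J$ as a vertex. The rest of (2) follows by compactness.

Finally, $G$ acts freely on the nonzero vectors of $V^I/V\cong V^{|I|-1}$. So it already acts freely on the coordinate $x_I$, which gives (3).
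\end{proof}

We will use the triangulation theorem \cite[Theorem 9.2.1]{BCR}: a compact semialgebraic set can be triangulated so that finitely many given closed semialgebraic subsets become subcomplexes.

\begin{ex}\label{ex:classical}
Inserting the screens of a tree into one another at smaller and smaller scales shows that $X_H(I)$ is the closure of $C_H(I)$ in the product of the spaces of screens. So we recover familiar objects.
\begin{itemize}
\item $FM_V$ is the Fulton--MacPherson operad. It is $O(V)$-equivariantly equivalent to the reduced little disks operad $\D_V$; see \cite{Salvatore01} and \cite{CS}.
\item For $(V,G)=(\C,S^1)$, the space $\Mb_V(n)$ is the De Concini--Procesi model of the braid arrangement, which is $\Mb_{0,n+1}$ \cite{DP}. The tree of a point is the dual graph of the curve, and $\circ_J$ is the gluing map. Thus $\Mb_\C=\Mb$.
\item For $(\C^d,S^1)$ we get the Chen--Gibney--Krashen spaces $T_{d,n}$ \cite{CGK}.
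\item For $(\R,\{\pm1\})$ we get the real loci $\Mb_{0,n+1}(\R)$.
\end{itemize}
\end{ex}

\subsection{The Gravity operad}
\begin{defn}[Westerland \cite{Westerland}]
The \textbf{spectral Gravity operad} of $(V,G)$ is $\Grav_V=\Sph[\D_V]^{hG}$.
\end{defn}

\begin{lem}\label{lem:finite}
Let $M=\Sph[\D_V](I)$ and $M_R=R\wedge M$. Then $M^{hG}$ is a finite spectrum, and the canonical maps
\[
R\wedge M^{hG}\to M_R^{hG},\qquad (M_R^\vee)_{hG}\to(M_R^{hG})^\vee
\]
are equivalences. In particular $\Grav_V$ is finite and $R\wedge\Grav_V\simeq R[\D_V]^{hG}$.
\end{lem}

\begin{proof}
The spectra $M$ with $G$-action which satisfy the three assertions are closed under shifts and cofibres. They include the coinduced spectrum $F(G_+,\Sph)$, for which $M^{hG}\simeq\Sph$ and both maps are the identity of $R$. They therefore include $\Sigma^\infty_+G\simeq\Sigma^{\dim G}F(G_+,\Sph)$; this equivalence is Atiyah duality for an invariant framing of $G$. By Lemma \ref{lem:free}, $FM_V(I)$ is a principal $G$-bundle over a compact polyhedron. So it is built from finitely many cells $G\times D^k$, and the claim follows.
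\end{proof}

\section{Bar constructions and suspensions}\label{sec:bar}

This section contains the formal properties of Koszul duality, together with the two known duality theorems on which we rely.

\subsection{The Koszul dual}
For a nested tree $\cS$ on $I$, consider the cube $[0,1]^{\cS}$, whose coordinate $l_S$ is the length of the edge leaving $S$. Let $\bar w(\cS)$ be its quotient by the union of the face $l_I=0$ and all the faces $l_S=1$.

\begin{defn}[\cite{Ching05,Ching12}]
Let $Q$ be an operad of pointed spaces or of $R$-modules. The \textbf{bar construction} $BQ(I)$ is the quotient of $\bigvee_{\cS}\bar w(\cS)\wedge Q(\cS)$ in which an internal edge of length zero is contracted and the labels at its ends are composed. Cutting trees along edges makes $BQ$ a cooperad. The \textbf{Koszul dual} of an operad of $R$-modules is the operad $\K Q=(BQ)^\vee$. The \textbf{spectral Lie operad} over $R$ is $\Lie_R=\K R[Com]$.
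\end{defn}

Filtering by the number of vertices, one sees that $BQ(I)$ is a finite extension of the modules $\Sigma^{|\cS|}Q(\cS)$. Thus $\K$ defines a functor $\Op_R^{op}\to\Op_R$. From the definition we have natural equivalences
\begin{equation}\label{eq:basic}
\K Q(2)\simeq\Sigma^{-1}Q(2)^\vee,\qquad \K R[\cP]\simeq F(B\cP_+,R),
\end{equation}
the second for a topological operad $\cP$ whose terms are CW complexes.

\begin{thm}[Ching \cite{Ching12}]\label{thm:ching}
If $Q$ is a finite operad of spectra, then $\K\K Q\simeq Q$.
\end{thm}

\begin{cor}\label{cor:bidual}
If $Q$ is a finite operad of spectra, then $\K Q$ is finite, there is a natural equivalence $R\wedge\K Q\simeq\K(R\wedge Q)$, and $\K\K(R\wedge Q)\simeq R\wedge Q$.
\end{cor}

\begin{proof}
We have $B(R\wedge Q)\cong R\wedge BQ$, and each $BQ(I)$ is finite by the filtration above. Duality commutes with base change on finite spectra, which proves the first two claims. For the third, apply the second to $Q$ and to $\K Q$ and use Theorem \ref{thm:ching}.
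\end{proof}

\subsection{Operadic suspension by a representation}
We use the coordinate free version, due to Ching and Salvatore \cite[\S2]{CS}, of the sphere operad of Arone and Kankaanrinta \cite{AK}. For a Euclidean space $U$ consider
\[
\Big\{(x,t)\in U^I\times(0,\infty)^I:\ \sum_i t_i=1,\ \sum_i t_ix_i=0\Big\}.
\]
This is a trivial vector bundle over the open simplex, with fibre $U^I/U$. Let $S_U(I)$ be its Thom space. Inserting $(y,u)$ in the $i$-th input of $(x,t)$ replaces $(x_i,t_i)$ by the pairs $(x_i+t_iy_j,t_iu_j)$. These maps make $S_U$ an $O(U)$-equivariant operad of pointed spaces whose compositions are homeomorphisms. Their inverses make it a cooperad.

\begin{defn}
For an operad $Q$ of $R$-modules put
\[
(\Lambda^UQ)(I)=S_U(I)\wedge Q(I),\qquad(\Lambda^{-U}Q)(I)=F(S_U(I),Q(I)).
\]
If $G$ acts on $U$ and on $Q$, it acts diagonally on these operads. We write $\Lambda^{\pm m}$ when $U=\R^m$ \emph{with the trivial action}.
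\end{defn}

\begin{defn}
The \textbf{coendomorphism operad} of an invertible $R$-module $X$ is $\E(X)(I)=F_R(X,X^{\wedge_RI})$.
\end{defn}

This operad is functorial for equivalences of invertible modules, so an action of $G$ on $X$ gives an object $\E(X)\in\Op_R^{BG}$. For the aritywise smash product of operads we have
\begin{equation}\label{eq:E}
\E(R)\simeq R[Com],\qquad\E(X)\wedge_R\E(Y)\simeq\E(X\wedge_RY),
\end{equation}
and $R[Com]$ is the unit.

\begin{lem}\label{lem:susp}
Let $U$ be a representation of $G$. On $\Op_R^{BG}$ the following hold.
\begin{enumerate}
\item $\Lambda^U$ and $\Lambda^{-U}$ are inverse equivalences.
\item $\K\Lambda^{\pm U}\simeq\Lambda^{\mp U}\K$.
\item $\Lambda^{\pm U}Q\simeq\E(R\wedge S^{\pm U})\wedge_RQ$, naturally in $Q$.
\end{enumerate}
The first two statements also hold for $\Lambda^{\pm m}$ on $\Op_R$.
\end{lem}

\begin{proof}
The unit $Q\to\Lambda^{-U}\Lambda^UQ$ and the counit $\Lambda^U\Lambda^{-U}Q\to Q$ are maps of operads. They are equivalences because each $S_U(I)$ has the homotopy type of a sphere. This is (1).

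Composition identifies $S_U(\cS)$ with $S_U(I)$, compatibly with contracting edges. Hence $B(\Lambda^UQ)(I)\cong S_U(I)\wedge BQ(I)$. Under this isomorphism, cutting an edge acts on the first factor by the cooperad structure of $S_U$. Dualizing gives $\K\Lambda^U\simeq\Lambda^{-U}\K$, and the other half of (2) follows from (1).

For (3), consider
\[
S^U\wedge S_U(I)\to(S^U)^{\wedge I},\qquad(v,x,t)\mapsto\Big(\frac{v-x_i}{t_i}\Big)_{i\in I}.
\]
For fixed $t$ this is the compactification of a linear isomorphism, so the map is an equivariant weak equivalence. The identity
\[
\frac{v-(x_i+t_iy_j)}{t_iu_j}=\frac{(v-x_i)/t_i-y_j}{u_j}
\]
shows that the adjoints form an equivalence of operads $R\wedge S_U\to\E(R\wedge S^U)$. This proves (3) for $\Lambda^U$. The case of $\Lambda^{-U}$ follows by passing to inverse functors, using (1) and \eqref{eq:E}.
\end{proof}

\begin{thm}[Ching--Salvatore {\cite[Theorem 1.1]{CS}}]\label{thm:CS}
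There is an $O(V)$-equivariant equivalence of operads of spectra $\K\Sph[\D_V]\simeq\Lambda^{-V}\Sph[\D_V]$.
\end{thm}

By Corollary \ref{cor:bidual} the same holds with $R$ in place of $\Sph$.

\section{The Koszul dual of the Deligne--Mumford operad}\label{sec:twisted}

We now compare the bar constructions of $FM_V$ and $\Mb_V$, and deduce the twisted form of the duality.

\subsection{The bar construction of a quotient}
For $FM_V$ the next lemma is known: it is the description of the bar construction by one-point compactifications of configuration spaces used in \cite{CS}. We give an argument which covers both operads. As usual $Y/\emptyset=Y_+$.

\begin{lem}\label{lem:barfree}
For $\cP=FM_V$ and $\cP=\Mb_V$ there is a weak equivalence
\[
B\cP_+(I)\to\Sigma\big(\cP(I)/\partial\cP(I)\big).
\]
These maps are equivariant and commute with the maps induced by $q$.
\end{lem}

\begin{proof}
Let $W$ be the arity $I$ term of the Boardman--Vogt construction of $\cP$. Its points are labelled trees whose internal edges have lengths in $[0,1]$, with edges of length zero contracted. Let $\partial W$ be the subspace where some edge has length one. The root edge accounts for one suspension, so $B\cP_+(I)=\Sigma(W/\partial W)$.

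Send a point of $W$ to the composite $x$ of its labels, together with the lengths $l_J$ of its edges. Here $J$ runs over the proper subsets of $I$ with at least two elements, and $l_J=0$ if $J$ is not a vertex. Every point of $W$ has a unique representative with positive lengths. By Lemma \ref{lem:free}(2) and compactness we obtain a homeomorphism
\[
W\cong\{(x,l):\text{ for every }J,\ l_J=0\text{ or }x\in D_J\}.
\]
In particular $W$ is compact and semialgebraic. Scaling $l$ to zero shows that the projection $W\to\cP(I)$ is a homotopy equivalence.

The subspace $\partial W$ is the union of the sets $W_J=\{l_J=1\}$, and $W_J$ projects to $D_J$. For any nonempty family $\mathcal J$ of subsets, the projection
\[
\bigcap_{J\in\mathcal J}W_J\to\bigcap_{J\in\mathcal J}D_J
\]
is a homotopy equivalence: scale to zero the coordinates not in $\mathcal J$. All these sets are subcomplexes of suitable triangulations. By the gluing lemma $\partial W\to\partial\cP(I)$ is a homotopy equivalence, and so is $W/\partial W\to\cP(I)/\partial\cP(I)$. This map is given by composing labels, so it is equivariant and commutes with $q$.
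\end{proof}

\begin{prop}\label{prop:orbits}
The $G$-invariant map $Bq$ induces a weak equivalence
\[
\big(B(FM_V)_+(I)\big)_{hG}\to B(\Mb_V)_+(I),
\]
where the homotopy orbits are taken in pointed spaces.
\end{prop}

\begin{proof}
Put $Y=FM_V(I)$. By Lemma \ref{lem:barfree} it is enough to prove that
\[
(Y/\partial Y)_{hG}\to\Mb_V(I)/\partial\Mb_V(I)
\]
is a weak equivalence. The inclusion $\partial Y\subseteq Y$ is a cofibration of spaces, so the source is the homotopy cofibre of $((\partial Y)_{hG})_+\to(Y_{hG})_+$. Since $G$ acts freely, we may replace these homotopy orbits by $\partial Y/G$ and $Y/G$. They form a compact semialgebraic pair, so the homotopy cofibre is $(Y/G)/(\partial Y/G)$.

By Lemma \ref{lem:free}(2), the complement of the base point in this space is $C_{\{1\}}(I)/G=C_G(I)$. Therefore $q$ induces a continuous bijection onto $\Mb_V(I)/\partial\Mb_V(I)$. Both spaces are compact Hausdorff, so it is a homeomorphism.
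\end{proof}

\subsection{The twisted duality}
\begin{thm}\label{thm:twisted}
For every commutative ring spectrum $R$, in particular for $R=\Sph$, there are equivalences of operads
\[
\K R[\Mb_V]\simeq\big(\Lambda^{-V}R[\D_V]\big)^{hG},\qquad
\K\Big(\big(\Lambda^{-V}R[\D_V]\big)^{hG}\Big)\simeq R[\Mb_V].
\]
\end{thm}

\begin{proof}
Give $\Mb_V$ the trivial action. Then $q$ is an equivariant map of operads, so $\K q$ induces a map of operads
\[
\K R[\Mb_V]\to(\K R[FM_V])^{hG}.
\]
By \eqref{eq:basic}, its arity $I$ component is obtained by applying $F(-,R)$ to the map of Proposition \ref{prop:orbits}. Hence it is an equivalence. By Example \ref{ex:classical} and Theorem \ref{thm:CS}, we have $\K R[FM_V]\simeq\Lambda^{-V}R[\D_V]$ in $\Op_R^{BG}$. This proves the first equivalence. The second follows from Corollary \ref{cor:bidual}, since the spaces $\Mb_V(I)$ are compact polyhedra.
\end{proof}

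\begin{rem}
The normalizer $N$ of $G$ in $O(V)$ acts on all the objects in this proof, so the first equivalence is $N/G$-equivariant. For $\Mb$ this means that it respects complex conjugation.
\end{rem}

\begin{ex}[The twist in arity two]\label{ex:arity2}
Let $(V,G)=(\C,S^1)$. Since $\Mb(2)$ is a point, $\K\Sph[\Mb](2)=S^{-1}$ with trivial action of $\Sigma_2$. The transposition acts on $FM_\C(2)=S^1$ by a rotation. So the equivalence $\Sigma^\infty_+S^1\simeq\Sigma F(S^1_+,\Sph)$ is $(S^1\times\Sigma_2)$-equivariant, and $\Grav(2)\simeq S^1$ with trivial action. Therefore
\[
(\Lambda^{-2}\Grav)(2)\simeq S^{1-2\sigma},
\]
where $\sigma$ is the sign representation. Now take homotopy orbits for $\Sigma_2$. The operation $Sq^2$ vanishes on the bottom class of $\Sigma^{-1}\R P^\infty_+$. It does not vanish on the bottom class of the Thom spectrum of $1-2\sigma$, because $w_2(-2\sigma)\ne0$. This already disproves \eqref{eq:conj}. The example says nothing at odd primes, where the next section is needed.
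\end{ex}

\section{Orientations and invertible modules}\label{sec:orient}

The purpose of this section is to show that an equivariant little disks structure can trivialize the action of $G$ on an invertible module.

\begin{defn}
The representation $V$ is \textbf{$R$-orientable} if $R\wedge S^V\simeq R\wedge S^m$ as $R$-modules with $G$-action, the action on the right being trivial.
\end{defn}

By adjunction, an equivariant $R$-module map $R\wedge S^V\to R\wedge S^m$ is a class in $\tilde R^m((S^V)_{hG})$. It is an equivalence exactly when it restricts to a generator on a fibre. So the definition asks for a Thom class of the vector bundle $EG\times_GV\to BG$. For $(\C,S^1)$ this is a complex orientation of $R$ in the usual sense; no multiplicative coherence is required of it.

Algebras over the reduced operad $\D_V$ are nonunital $E_m$-algebras. Such an algebra $A$ has an underlying nonunital associative algebra, with product $\mu$. A \textbf{quasi-unit} is a map $e:\mathbf 1\to A$ such that $\mu(e\otimes\mathrm{id})$ and $\mu(\mathrm{id}\otimes e)$ are homotopic to the identity.

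\begin{thm}[Lurie {\cite[Theorem 5.4.4.5]{HA}}]\label{thm:lurie}
Let $\mathcal C$ be a symmetric monoidal $\infty$-category and let $m\ge1$. Forgetting the unit is an equivalence from unital $E_m$-algebras in $\mathcal C$ to the $\infty$-category of nonunital $E_m$-algebras admitting a quasi-unit and morphisms preserving quasi-units.
\end{thm}

\begin{lem}\label{lem:contractible}
Let $\mathcal C$ be a symmetric monoidal $\infty$-groupoid in which every object is invertible. Then the nonunital $E_m$-algebras in $\mathcal C$ form a contractible $\infty$-groupoid.
\end{lem}

\begin{proof}
Let $A$ be such an algebra. Its product $\mu$ is an equivalence, and $-\otimes A$ is an autoequivalence of $\mathcal C$. So there is a map $e:\mathbf 1\to A$ with $\mu(e\otimes\mathrm{id})\simeq\mathrm{id}$. Put $r=\mu(\mathrm{id}\otimes e):A\to A$. By associativity,
\[
\mu(r\otimes\mathrm{id})\simeq\mu\big(\mathrm{id}\otimes\mu(e\otimes\mathrm{id})\big)\simeq\mu .
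\]
Cancelling $\mu$ and then $-\otimes A$ gives $r\simeq\mathrm{id}$. Thus $e$ is a quasi-unit. Every morphism of algebras in $\mathcal C$ is an equivalence, and so preserves quasi-units.

By Theorem \ref{thm:lurie}, nonunital algebras in $\mathcal C$ are therefore equivalent to unital ones. The latter form an $\infty$-groupoid with an initial object, namely $\mathbf 1$ \cite[\S3.2.1]{HA}. Such an $\infty$-groupoid is contractible.
\end{proof}

\begin{prop}\label{prop:unit}
Let $X$ be an invertible $R$-module with $G$-action, and let $g:R[\D_V]\to\E(X)$ be a map in $\Op_R^{BG}$. Suppose that for some $v\in\D_V(2)$ the map $g(v):X\to X\wedge_RX$ is an equivalence. Then $X$ is equivariantly equivalent to $R$ with the trivial action.
\end{prop}

\begin{proof}
The map $g$ is adjoint to an equivariant map from $\D_V$ to the operad of spaces $\mathrm{Map}_R(X,X^{\wedge_RI})$. The group $\Sigma_2$ is transitive on $\pi_0\D_V(2)$, and every component of $\D_V(I)$ contains a composite of binary operations. So every point of $\D_V(I)$ is sent to an equivalence.

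Let $\mathcal C$ be the symmetric monoidal $\infty$-groupoid of invertible objects and equivalences in the opposite of the $\infty$-category of $R$-modules. Let $\mathcal A$ be the $\infty$-groupoid of $\D_V$-algebras in $\mathcal C$. The action of $G$ on $\D_V$ induces an action on $\mathcal A$. The forgetful map $\mathcal A\to\mathcal C$ is equivariant for the trivial action on $\mathcal C$, and so it induces
\[
\mathcal A^{hG}\to\mathrm{Fun}(BG,\mathcal C).
\]
By the first paragraph, $(X,g)$ is a point of $\mathcal A^{hG}$ lying over $X$. The invariant map $\D_V\to Com$ gives a second point, lying over $R$ with the trivial action. By Lemma \ref{lem:contractible} the space $\mathcal A$ is contractible, hence so is $\mathcal A^{hG}$. A path between the two points maps to the required equivalence.
\end{proof}

\section{Spectrum level Koszul duality}\label{sec:main}

We can now determine when the twist in Theorem \ref{thm:twisted} can be removed.

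\begin{thm}[spectrum level Koszul duality]\label{thm:main}
Let $V$, $G$ and $m$ be as in Paragraph \ref{subsec:VG}, and let $R$ be a commutative ring spectrum. Consider the following conditions.
\begin{enumerate}
\item $V$ is $R$-orientable.
\item $\K R[\Mb_V]\simeq\Lambda^{-m}(R\wedge\Grav_V)$ in $\Op_R$.
\item $\K(R\wedge\Grav_V)\simeq\Lambda^{-m}R[\Mb_V]$ in $\Op_R$.
\item There is a map $\Lie_R\to\Lambda^{-m}(R\wedge\Grav_V)$ in $\Op_R$ whose arity two component has a left inverse as a map of $R$-modules.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)\Rightarrow(4)$. If $G$ is transitive on $S(V)$, or if $R$ is connective, the four conditions are equivalent.
\end{thm}

\begin{proof}
Put $Q=R[\D_V]$, so that $Q^{hG}\simeq R\wedge\Grav_V$ by Lemma \ref{lem:finite}.

\smallskip
$(1)\Rightarrow(2)$. An orientation gives an equivariant equivalence $R\wedge S^{-V}\simeq R\wedge S^{-m}$. By Lemma \ref{lem:susp}(3), $\Lambda^{-V}Q\simeq\Lambda^{-m}Q$ in $\Op_R^{BG}$. The functor $\Lambda^{-m}$ is an autoequivalence of $\Op_R$, so it preserves limits. Theorem \ref{thm:twisted} now gives
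\[
\K R[\Mb_V]\simeq(\Lambda^{-m}Q)^{hG}\simeq\Lambda^{-m}(Q^{hG}).
\]

$(2)\Leftrightarrow(3)$. Apply $\K$ to either equivalence, and use Lemma \ref{lem:susp}(2) and Corollary \ref{cor:bidual}. The corollary applies because $\Sph[\Mb_V]$ and $\Grav_V$ are finite.

\smallskip
$(2)\Rightarrow(4)$. The map $\Mb_V\to Com$ induces $\Lie_R\to\K R[\Mb_V]$. In arity two this is the desuspension of $R\to F(\Mb_V(2)_+,R)$, and evaluation at a point is a left inverse. Compose with the equivalence in (2).

\smallskip
$(4)\Rightarrow(1)$. We first construct a map to which Proposition \ref{prop:unit} may apply. Suspending the map in (4) gives $f:\Lambda^m\Lie_R\to Q^{hG}$, which is split injective in arity two. Let $\pi:Q^{hG}\to Q$ be the canonical equivariant map. By Lemma \ref{lem:susp}(2) and Corollary \ref{cor:bidual},
\[
\K(\Lambda^m\Lie_R)\simeq\Lambda^{-m}\K\K R[Com]\simeq\Lambda^{-m}R[Com].
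\]
Together with Theorem \ref{thm:CS}, this gives a map in $\Op_R^{BG}$
\[
h:\ \Lambda^{-V}Q\simeq\K Q\xrightarrow{\ \K\pi\ }\K(Q^{hG})\xrightarrow{\ \K f\ }\Lambda^{-m}R[Com],
\]
where the last two operads have trivial action. Put $X=R\wedge S^V\wedge S^{-m}$. Applying $\Lambda^V$ and using Lemma \ref{lem:susp} and \eqref{eq:E}, we obtain an equivariant map
\[
g:\ Q\to\Lambda^V\Lambda^{-m}R[Com]\simeq\E(X).
\]

It remains to check that $g(v)$ is an equivalence for a point $v\in S(V)\simeq\D_V(2)$. We work in arity two and forget the action of $\Sigma_2$. Since $S_V(2)\simeq S^V$ as $G$-spaces, the $m$-fold suspension of $h(2)$ is an equivariant map $X^{-1}\wedge S(V)_+\to R$. It factors through a map
\[
\bar h:\ N=(X^{-1}\wedge S(V)_+)_{hG}\to R .
\]
By \eqref{eq:basic} and the second equivalence of Lemma \ref{lem:finite}, $\K\pi$ identifies $\K(Q^{hG})(2)$ with $(\K Q(2))_{hG}$. So $\bar h$ is, up to equivalences and a shift, the dual of $f(2)$. In particular $\bar h$ is split surjective.

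Since $G$ acts freely on $S(V)$, the module $N$ is the colimit over $S(V)/G$ of a local system of $R$-modules with fibre $X^{-1}\simeq R$. Let $j:R\to N$ be the inclusion of the fibre given by $v$. There are two cases.
\begin{itemize}
\item If $G$ is transitive, then $S(V)/G$ is a point and $j$ is an equivalence.
\item If $R$ is connective, then $j$ is surjective on $\pi_0$, because $S(V)/G$ is connected.
\end{itemize}
In both cases the $R$-module map $\bar hj:R\to R$ is surjective on $\pi_0$. It is therefore multiplication by a unit, and so it is an equivalence.

Now $\bar hj$ is the restriction to $v$ of $\Sigma^mh(2)$, and $g(2)$ is obtained from $h(2)$ by smashing with $S^V$. Hence $g(2)$ restricts at $v$ to an equivalence $R\to F_R(X,X\wedge_RX)$. As $X$ is invertible, its adjoint $g(v):X\to X\wedge_RX$ is an equivalence. Proposition \ref{prop:unit} gives an equivariant equivalence $X\simeq R$, which is (1).
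\end{proof}

The circle is transitive on $S(\C)$, so for the Deligne--Mumford operad no hypothesis on $R$ is needed.

\begin{cor}\label{cor:DM}
For a commutative ring spectrum $R$ the following are equivalent.
\begin{enumerate}
\item $R$ is complex orientable.
\item $\K R[\Mb]\simeq\Lambda^{-2}(R\wedge\Grav)$.
\item $\K(R\wedge\Grav)\simeq\Lambda^{-2}R[\Mb]$.
\item There is a map of operads $\Lie_R\to\Lambda^{-2}(R\wedge\Grav)$ which is an equivalence in arity two.
\end{enumerate}
\end{cor}

\begin{proof}
This is Theorem \ref{thm:main} for $(\C,S^1)$. In (4) both arity two terms are equivalent to $\Sigma^{-1}R$, so a map with a left inverse is an equivalence.
\end{proof}

\begin{cor}\label{cor:CGK}
Let $d\ge1$, and let $\Mb_{\C^d}=\{T_{d,n}\}_{n\ge2}$ be the Chen--Gibney--Krashen operad. An equivalence
\[
\K R[\Mb_{\C^d}]\simeq\Lambda^{-2d}(R\wedge\Grav_{\C^d})
\]
exists for every complex orientable $R$, in particular for $H\Z$. For $R=ko$ it exists if and only if $d$ is even. It does not exist for $R=\Sph$, nor for $R=\Sph_{(p)}$ at any prime $p$.
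\end{cor}

\begin{proof}
The vector bundle associated to $\C^d$ is the sum $dL$ of $d$ copies of the universal line bundle on $\C P^\infty$. It is orientable for every complex orientable $R$. The remaining rings are connective, so by Theorem \ref{thm:main} we only have to decide when $dL$ is orientable.

Let $u$ be its mod $p$ Thom class and let $x=c_1(L)$. The total Steenrod power of $u$, or the total square if $p=2$, is $(1+x^{p-1})^du$. This differs from $u$. Hence $u$ is not pulled back from a map to a sphere spectrum, even $p$-locally, and $dL$ is not orientable for $\Sph$ or $\Sph_{(p)}$.

If $d$ is even then $dL$ is spin, hence $ko$-orientable by the Atiyah--Bott--Shapiro orientation. If $d$ is odd then $Sq^2u\ne0$. Since $Sq^2$ vanishes on $H^0(ko;\mathbb F_2)$, there is no $ko$-orientation.
\end{proof}

\begin{rem}
Changing the exponent does not repair \eqref{eq:conj}. By Example \ref{ex:arity2}, the arity two term of $\Lambda^k\Grav$ is a sphere of dimension $k+1$. So $k=-2$ is the only possibility over $\Sph_{(p)}$, and Corollary \ref{cor:CGK} excludes it.
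\end{rem}

\begin{ex}
The other transitive cases behave differently from the complex one.
\begin{itemize}
\item For $(\R,\{\pm1\})$ and an ordinary commutative ring $k$, the sign representation is $Hk$-orientable exactly when $2=0$ in $k$. This is therefore the exact condition for the untwisted duality of the real moduli spaces over $k$.
\item For $(\mathbb H,Sp(1))$ the universal quaternionic line bundle is spin, so the untwisted duality holds over $KO$. For $\Mb$ it fails over $KO$, which is not complex orientable because $\eta\ne0$ in $\pi_1KO$.
\end{itemize}
\end{ex}

\begin{thebibliography}{99}

\bibitem{AK} G. Arone and M. Kankaanrinta, \emph{The sphere operad}, Bull. Lond. Math. Soc. 46 (2014).

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{CGK} L. Chen, A. Gibney and D. Krashen, \emph{Pointed trees of projective spaces}, J. Algebraic Geom. 18 (2009).

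\bibitem{Ching05} M. Ching, \emph{Bar constructions for topological operads and the Goodwillie derivatives of the identity}, Geom. Topol. 9 (2005).

\bibitem{Ching12} M. Ching, \emph{Bar-cobar duality for operads in stable homotopy theory}, J. Topol. 5 (2012); arXiv:1009.5034.

\bibitem{CS} M. Ching and P. Salvatore, \emph{Koszul duality for topological $E_n$-operads}, Proc. Lond. Math. Soc. 125 (2022); arXiv:2002.03878.

\bibitem{DP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. 1 (1995).

\bibitem{DHSS} V. Dotsenko, E. Hoefel, S. Shadrin and G. Solomadin, \emph{Operads of moduli spaces of points in $\C^d$ revisited}, arXiv:2509.20331.

\bibitem{DC} G. C. Drummond-Cole, \emph{Homotopically trivializing the circle in the framed little disks}, J. Topol. 7 (2014).

\bibitem{EKMM} A. D. Elmendorf, I. Kriz, M. A. Mandell and J. P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Amer. Math. Soc., 1997.

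\bibitem{FM} W. Fulton and R. MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem{Getzler94} E. Getzler, \emph{Two-dimensional topological gravity and equivariant cohomology}, Comm. Math. Phys. 163 (1994).

\bibitem{Getzler} E. Getzler, \emph{Operads and moduli spaces of genus $0$ Riemann surfaces}, in The moduli space of curves, Progr. Math. 129, Birkh\"auser, 1995.

\bibitem{GetzlerKapranov} E. Getzler and M. Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998).

\bibitem{KW} A. Khoroshkin and T. Willwacher, \emph{Real moduli space of stable rational curves revisited}, arXiv:1905.04499.

\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{RS} T. Rossi and P. Salvatore, \emph{Chain level Koszul duality between the Gravity and Hypercommutative operads}, arXiv:2412.03474.

\bibitem{Salvatore01} P. Salvatore, \emph{Configuration spaces with summable labels}, in Cohomological methods in homotopy theory, Progr. Math. 196, Birkh\"auser, 2001.

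\bibitem{Ward} B. C. Ward, \emph{Intertwining for semidirect product operads}, Algebr. Geom. Topol. 19 (2019); arXiv:1801.00970.

\bibitem{Westerland} C. Westerland, \emph{Equivariant operads, string topology, and Tate cohomology}, Math. Ann. 340 (2008).

\end{thebibliography}

\end{document}
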